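\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
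\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\sS}{\mathsf S}
\newcommand{\git}{/\!\!/}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Wall-crossing tilting bundles]{Wall-crossing tilting bundles on $\oM_{0,n}(\PP^r,d)$ and $\oH_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stack of genus zero stable maps to projective space has a tilting bundle, and so does the stack of stable hyperelliptic curves of any genus. These stacks are reached from a weighted projective bundle, or from a quotient by $\SL$, through weighted blow-ups whose centres cross themselves. We carry a tilting bundle across each wall by gluing complexes and checking locally that the result is a vector bundle.
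\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A \emph{tilting bundle} is a vector bundle $T$ that has no higher self-extensions and generates the derived category. On a smooth projective variety or orbifold, it identifies complexes of coherent sheaves with complexes of modules over the finite-dimensional algebra $\End(T)$. Beilinson found one on projective space \cite{Bei}, Kapranov on Grassmannians and quadrics \cite{Kap}, and Hille and Perling on every rational surface \cite{HP}. A tilting bundle forces the cohomology to be algebraic, so moduli spaces of rational curves are natural candidates. The derived category of $\overline M_{0,n}$ has been studied by Manin and Smirnov \cite{MS} and by Castravet and Tevelev \cite{CT}. Kontsevich's stacks $\oM_{0,n}(\PP^r,d)$ also have algebraic cohomology \cite{Opr}, but the existence of a tilting bundle on them has, to our knowledge, remained open outside of very low degree.

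We settle this question, together with its analogue for double covers of rational curves. Over the complex numbers we prove:

\begin{mainthm}[$\approx$ Theorem \ref{thm:maps}]\label{A}
Let $X$ be a product of projective spaces. For every $n\geq0$ and every degree $\bd$, the stack $\oM_{0,n}(X,\bd)$ has a tilting bundle, and so does $[\oM_{0,n}(X,\bd)/S_n]$.
\end{mainthm}

\begin{mainthm}[$\approx$ Theorem \ref{thm:hyp}]\label{B}
For every $g\geq2$, the stack $\oH_g$ of stable hyperelliptic curves has a tilting bundle. In particular, so does $\oM_2$.
\end{mainthm}

We do not claim that the summands of our bundles form an exceptional collection.

\subsection{Wall-crossing tilting bundles}
The proof has three ingredients. The first is a family of alternative compactifications, in which rational tails are traded for base points. Crossing a wall in this family is a weighted blow-up. Its centre is only immersed, because a curve can have several base points of the same kind. The strata where the centre meets itself are moduli stacks of the same type, with extra \emph{unordered} markings.

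The second ingredient is a gluing criterion (Proposition \ref{prop:glue}). Along a semiorthogonal decomposition one can kill all higher extensions by taking cones, but the result is usually a complex. We show that it is a vector bundle as soon as the same problem has a solution by vector bundles locally over a projective base. This gives the following blow-up theorem.

\begin{mainthm}[$\approx$ Theorem \ref{thm:blowup}]\label{C}
Let $\cX\to\cY$ be a weighted blow-up of orbifolds whose centre has smooth transverse branches. If $\cY$ and the labelled self-intersections of the centre have tilting bundles, then $\cX$ has one.
\end{mainthm}

The third ingredient is a tilting bundle on the smallest model. When one marking is distinguished, this model is a weighted projective bundle. Otherwise it is a GIT quotient of a product of spaces of binary forms, or a Kirwan-type resolution of one. We treat the factors one at a time. For this induction to run we need tilting bundles for a whole increasing sequence of subcategories on the Artin stack of semistable points (Theorem \ref{thm:windows}). The gluing criterion provides them, and then takes us up to the resolution (Theorem \ref{thm:kirwan}).

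\subsection{Relation to other work}
Ordinary blow-ups along smooth centres are the subject of the recent preprint \cite{Blow}, and the case of rational surfaces is due to \cite{HP}. We claim no novelty for that case of Theorem \ref{C}, nor for $\overline M_{0,n}$, which is an iterated blow-up of this kind. The semiorthogonal decomposition of a weighted blow-up with embedded centre is due to Li \cite{Li}. Relative tilting bundles appear in \cite{TU,BB}. The cones in Proposition \ref{prop:glue}, and the uniqueness argument that follows them, come from silting theory \cite{AI}.

The alternative compactifications are those of Hassett \cite{Has}, Musta\c t\u a and Musta\c t\u a \cite{MM}, Ciocan-Fontanine and Kim \cite{CK}, and Fedorchuk \cite{Fed}. In the pointed case, the blow-ups between them were used in \cite{MM} to compute rational Chow rings. The reduction to GIT quotients and their Kirwan resolutions (see also \cite{KM}) follows the strategy of \cite{CT} for invariant exceptional collections on $\overline M_{0,n}$.

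For a single space of forms of odd degree, the tilting bundle of Section \ref{sec:git} is essentially that of Halpern-Leistner and Kemboi \cite{HLK}. Our vanishing and generation arguments adapt theirs, which build on \cite{VdB,BH}. The semiorthogonal decompositions behind Sections \ref{sec:git} and \ref{sec:kirwan} are of the type constructed by \v Spenko and Van den Bergh \cite{SV1,SV2}.

\subsection{Conventions}
We work over $\CC$. An \emph{orbifold} is a smooth proper Deligne--Mumford stack with projective coarse space; it may be disconnected and have generic stabilisers. We write $D(\cX)$ for the bounded derived category of coherent sheaves, $\langle M\rangle$ for the thick subcategory generated by $M$, and $\add M$ for the summands of finite sums of copies of $M$. An object $M$ is \emph{presilting} if $\Ext^{>0}(M,M)=0$. A \emph{tilting bundle for} a subcategory is a presilting vector bundle that generates it.

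\begin{table}[ht]
\caption{Notation.}
\begin{tabularx}{\textwidth}{@{}p{0.17\textwidth}X@{}}
\toprule
$\cZ^{(j)}$ & labelled self-intersections of an immersed centre (\S\ref{sec:wb})\\
$\cQ(\ba)$, $\cH(\ba)$ & stacks of weighted quasimaps (\S\ref{sec:qm}) and double covers (\S\ref{sec:hyp})\\
$\xi$, $\sS^l$ & the line bundle $\OO_{\PP^1}(1)$, and the representation $H^0(\xi^l)$ of $\SL$\\
$\fX_i$, $\cG_i(w)$ & semistable $i$-tuples of forms, and the window of width $w$ (\S\ref{sec:windows})\\
$\cK$, $\cD$ & the Kirwan model and its boundary divisor (\S\ref{sec:kirwan})\\
\bottomrule
\end{tabularx}
\end{table}

\section{Tilting bundles and weighted blow-ups}
After fixing some language in \S\ref{sec:rel}, we prove the gluing criterion in \S\ref{sec:glue} and apply it to weighted blow-ups in \S\ref{sec:wb}.

\subsection{Working over a projective base}\label{sec:rel}
Let $\cX\to Y$ be either a morphism from an orbifold to a projective scheme, or a GIT quotient $[U/G]\to U\git G$, where $U$ is the semistable locus in a smooth projective variety. Fix an ample line bundle $A$ on $Y$. A \emph{chart} is an \'etale morphism $Y'\to Y$ with $Y'$ affine, and primes denote base change to a chart. A thick subcategory of $D(\cX)$ is \emph{linear} if it is preserved by tensoring with $A^{\pm1}$. We use three standard facts.
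\begin{enumerate}
\item[(a)] By Serre's theorems, $\Ext^i(M,N\otimes A^k)=0$ for all $k\gg0$ if and only if $\Ext^i(M',N')=0$ on every chart, or equivalently on the charts of a cover.
\item[(b)] If $M$ generates $D(\cX)$, then $M'$ generates $D(\cX')$. Conversely, if $\langle M\rangle$ is linear and $M'$ generates on the charts of a cover, then $M$ generates. Indeed, the unbounded quasi-coherent derived categories are compactly generated by perfect complexes \cite{HR}, so a perfect complex generates exactly when its right orthogonal there is zero \cite{Nee}.
\item[(c)] If $T$ is a presilting vector bundle on $\cX$ or $\cX'$, then $\langle T\rangle$ is the bounded homotopy category of $\add T$. An object $K\in\langle T\rangle$ satisfies $\Ext^{>0}(T,K)=0$ if and only if it is represented there by a complex in degrees $\leq0$. We then call $K$ \emph{connective}.
\end{enumerate}

The criterion used in (b) also shows that, on the quotient of a smooth quasi-affine variety by a reductive group, the representations of the group generate the derived category.

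\begin{lemma}\label{lem:bundle}
Let $p\colon\mathcal P\to\cY$ be a locally trivial fibration over an orbifold, whose fibre is a weighted projective stack with sum of weights $\sigma$. Suppose that $\OO(1)$ exists globally. If $\cY$ has a tilting bundle $T$, then $\mathcal P$ has one.
\end{lemma}
\begin{proof}
The complex $Rp_*\OO(m)$ is zero for $-\sigma<m<0$, is $\OO_\cY$ for $m=0$, and is a sheaf for $m>0$. Hence $\bigoplus_{0\leq m<\sigma}p^*(T\otimes A^{km})(m)$ is presilting for $k\gg0$, where $A$ is ample on the coarse space of $\cY$. It generates by (b) and the Koszul complex on the homogeneous coordinates.
\end{proof}

\subsection{A gluing criterion}\label{sec:glue}
\begin{proposition}\label{prop:glue}
Let $T$ be a presilting vector bundle on $\cX$, and let $\Delta\in D(\cX)$ be presilting. Assume that:
\begin{enumerate}
\item $\langle T\rangle$ is linear;
\item $\Ext^*(T,\Delta)=0$;
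\item on each chart of a cover there are a vector bundle $P$ such that $T'\oplus P$ is presilting, and a morphism $P\to\Delta'$ with cone in $\langle T'\rangle$.
\end{enumerate}
Then there is a vector bundle $Q$ such that $T\oplus Q$ is a tilting bundle for $\langle T,\Delta\rangle$. On each of the given charts, $Q'\in\add(T'\oplus P)$.
\end{proposition}
\begin{proof}
Choose $n\geq0$ with $\Ext^{>n}(\Delta,T)=0$, and put $Q_n=\Delta$. For $i=n,\dots,1$, let $Q_{i-1}$ be the fibre of the morphism $Q_i\to T^{\oplus r_i}[i]$ given by a basis of $\Ext^i(Q_i,T)$. Since $T$ is presilting, $\Ext^{\geq i}(Q_{i-1},T)=0$. Thus $Q=Q_0$ satisfies $\Ext^{>0}(Q,T)=0$ and fits in a triangle
\[K\to Q\to\Delta\]
with $K\in\langle T\rangle$ connective. By (2) we have $\Ext^{>0}(T,Q)=\Ext^{>0}(T,K)=0$ and $\Ext^{>0}(Q,\Delta)=\Ext^{>0}(\Delta,\Delta)=0$. Also $\Ext^{>0}(Q,K)=0$, because $K$ is connective. Hence $T\oplus Q$ is presilting, and it generates $\langle T,\Delta\rangle$.

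It remains to identify $Q$ locally. For $k\gg0$ the object $T\otimes A^k\in\langle T\rangle$ is connective, by (3) and (a). Therefore $\Ext^{>0}(Q,T\otimes A^k)=0$, and so $\Ext^{>0}(Q',T')=0$. Similarly, (1) and (2) give $\Ext^*(T',\Delta')=0$. It follows that the fibre $K_1\in\langle T'\rangle$ of $P\to\Delta'$ is connective. We obtain
\[\Ext^1(Q',K_1)=0,\qquad\Ext^1(P,K')=0,\]
so there are morphisms $u\colon Q'\to P$ and $v\colon P\to Q'$ over $\Delta'$. The endomorphism $1-vu$ factors through $K'$. Since $\Ext^{>0}(Q',T')=0$, it factors through the degree zero term $K^0\in\add T'$ of $K'$. Hence $Q'$ is a direct summand of the vector bundle $P\oplus K^0$.
\end{proof}

\subsection{Weighted blow-ups with immersed centre}\label{sec:wb}
The weighted blow-up of $\mathbb A^c$ with positive weights $w_1,\dots,w_c$ is the stack $[((\mathbb A^c\smallsetminus0)\times\mathbb A^1)/\Gm]$, where the coordinates $(\bar y_1,\dots,\bar y_c,t)$ have weights $(w_1,\dots,w_c,-1)$. It maps to $\mathbb A^c$ by $y_j=t^{w_j}\bar y_j$. We allow $c=1$, which gives a root stack.

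\begin{definition}
Let $\cZ\to\cY$ be a finite, representable, unramified morphism to an orbifold. A morphism $\pi\colon\cX\to\cY$ is a \emph{weighted blow-up along $\cZ$} if $\cY$ has an \'etale cover by schemes $S$ with smooth maps $S\to\prod_i\mathbb A^{c_i}$, $c_i\geq1$, such that:
\begin{itemize}
\item $\cZ_S$ is the disjoint union of the zero loci $Z_i$ of the maps $S\to\mathbb A^{c_i}$;
\item $\cX_S$ is pulled back from a product of weighted blow-ups of the $\mathbb A^{c_i}$.
\end{itemize}
\end{definition}

Let $E_i$ be the exceptional divisor over $Z_i$, and let $\sigma_i$ be the corresponding sum of weights. These are intrinsic: $E_i$ is the reduced preimage of $Z_i$, and $\sigma_i-1$ is its discrepancy. Since $-\sum E_i$ is relatively ample, $\cX$ is an orbifold.

A \emph{labelling} is a tuple of integers $\bmm=(m_i)$ with $0\leq m_i<\sigma_i$. Put
\[|\bmm|=\sum m_i,\qquad\bmm E=\sum m_iE_i,\qquad Z_\bmm=\bigcap_{m_i>0}Z_i,\qquad E_\bmm=\bigcap_{m_i>0}E_i.\]
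The schemes $\coprod_{|\bmm|=j}Z_\bmm$ descend to an orbifold $\cZ^{(j)}$, finite over $\cY$. It parametrises a point of $\cY$ with an unordered set of branches through it, carrying positive labels of sum $j$. In particular $\cZ^{(0)}=\cY$, and $\cZ^{(j)}$ is empty for $j\gg0$.

\begin{theorem}\label{thm:blowup}
If $\cZ^{(j)}$ has a tilting bundle for every $j\geq0$, then so does $\cX$.
\end{theorem}
\begin{proof}
The stacks $\coprod_{|\bmm|=j}E_\bmm$ and the line bundles $\OO(\bmm E)$ on them descend as well. Pulling back, twisting and pushing forward defines an exact functor $\Psi_j\colon D(\cZ^{(j)})\to D(\cX)$, given over $S$ by
\[\Psi_j(B)=\bigoplus_{|\bmm|=j}(\pi|_{E_\bmm})^*(B|_{Z_\bmm})\otimes\OO(\bmm E).\]
The cohomology of weighted projective stacks and the K\"unneth formula give $R\pi_*\OO_{E_\bmm}=\OO_{Z_\bmm}$ and, for any two labellings $\bmm$ and $\bn$,
\begin{align}
R^{>0}\pi_*\OO(\bmm E-\bn E)&=0,\label{eq:van1}\\
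R\pi_*\OO_{E_\bmm}(\bmm E-\bn E)&=0\quad\text{if }n_i<m_i\text{ for some }i.\label{eq:van2}
\end{align}
The Koszul resolution of $\OO_{E_\bmm}(\bmm E)$ begins with $\OO(\bmm E)$, and its other terms are sums of $\OO(\bn E)$ for labellings with $|\bn|<|\bmm|$. Thus \eqref{eq:van2} shows that $\Psi_j$ induces isomorphisms on relative derived Hom sheaves over $\cY$, so it is fully faithful. It also shows that there are no morphisms from the image of $\Psi_i$ to that of $\Psi_j$ when $i<j$.

We work over the coarse space $Y$ of $\cY$. Choose charts with $\cY'=[S/\Gamma]$, where $S$ is affine and as in the definition, and $\Gamma$ is a finite group fixing a point $s\in\bigcap Z_i$. A bundle on $\cX'$ has \emph{level $j$} if it is of the form $\bigoplus_{|\bmm|=j}\pi^*B_\bmm(\bmm E)$, for a $\Gamma$-equivariant family $(B_\bmm)$ of vector bundles on $S$. By \eqref{eq:van1}, any sum of bundles of various levels is presilting. A bundle of level $j$ surjects onto $\Psi_j((B_\bmm|_{Z_\bmm}))$, and the Koszul complex resolves the kernel by bundles of lower level. By induction, bundles of level $\leq j$ lie in the category generated by the images of $\Psi_0,\dots,\Psi_j$ over the chart.

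Let $B^{(j)}$ be a tilting bundle on $\cZ^{(j)}$. We construct a tilting bundle $T_j$ for the linear category generated by the images of $\Psi_0,\dots,\Psi_j$, such that locally $T_j$ is a summand of a sum of bundles of level $\leq j$. Take $T_0=\pi^*B^{(0)}$. Given $T_{j-1}$, apply Proposition \ref{prop:glue} with $\Delta=\Psi_j(B^{(j)})$. Only hypothesis (3) is left to check. After shrinking the chart, the family $B^{(j)}|_{Z_\bmm}$ is equivariantly isomorphic to the constant family given by its fibres at $s$. It therefore extends to $S$, and we let $P$ be the resulting bundle of level $j$. The cone of $P\to\Delta'$ lies in $\langle T_{j-1}'\rangle$, by the previous paragraph and by (b) applied to $B^{(0)},\dots,B^{(j-1)}$.

Finally, the Koszul complexes on the coordinates $\bar y$ show that the $\OO(\bmm E)$, as $\bmm$ runs over the labellings, generate $D(\cX_S)$. The pushforward of $\OO(\bmm E)$ to $\cX'$ has level $|\bmm|$. By (b), $T_j$ generates $D(\cX)$ for $j\gg0$.
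\end{proof}

\begin{example}
If $\cZ$ is embedded, it is enough that $\cY$ and $\cZ$ have tilting bundles. For instance, $\oM_{1,3}$ arises from $\mathcal P(1,2,2,3)$ by weighted blow-ups at three points and along a smooth rational curve \cite{BDL}, so it has a tilting bundle.
\end{example}

\section{Alternative compactifications of spaces of rational curves}
We now describe the walls that separate stable maps from the smallest models, and identify the stacks $\cZ^{(j)}$ at each wall.

\subsection{Weighted quasimaps}\label{sec:qm}
Fix a set of \emph{colours} $c=1,\dots,s$. Each colour comes with a nonzero vector space $V_c$, a degree $d_c\geq0$, and a rational weight $a_c>0$. We always assume that $\ba\cdot\bd>2$, and that $a_c\leq1$ whenever $\dim V_c=1$.

\begin{definition}
An \emph{$\ba$-stable quasimap} consists of a connected projective nodal curve $C$ of genus zero, line bundles $L_c$ of degree $d_c$, and sections $u_c\in H^0(L_c)\otimes V_c$, such that:
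\begin{enumerate}
\item no $u_c$ vanishes at a node or along a component;
\item the vector $\ord_xu=(\ord_xu_c)_c$ satisfies $\ba\cdot\ord_xu\leq1$ at every smooth point $x$;
\item the $\mathbb Q$-line bundle $\omega_C\otimes\bigotimes L_c^{a_c}$ is ample.
\end{enumerate}
\end{definition}

These form a proper Deligne--Mumford stack $\cQ(\ba)$ \cite[\S2]{CK}; see also \cite{Has,MM}. Since $H^1(L_c)=0$, it is smooth over the stack of nodal curves. It depends on $\ba$ only through the set of integer vectors $0\leq\beta\leq\bd$ with $\ba\cdot\beta\leq1$. A colour of degree zero contributes a factor $\PP(V_c)$, so by Lemma \ref{lem:bundle} we may and will discard such colours.

A colour with $\dim V_c=1$ is an effective divisor on $C$. If its weight is one, it is a set of $d_c$ unordered markings. A colour of weight three is a morphism to $\PP(V_c)$. Hence the nonempty stacks in Theorem \ref{A} are all of the form $\cQ(\ba)$.

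\subsection{Crossing a wall}
Let $\ba^+\geq\ba^-$ be weights such that no $0\leq\beta\leq\bd$ satisfies $\ba^-\cdot\beta<1<\ba^+\cdot\beta$. Put $\cQ^\pm=\cQ(\ba^\pm)$ and
\[\cW=\{\beta:\ \ba^-\cdot\beta=1<\ba^+\cdot\beta\}.\]
There is the usual reduction morphism $\pi\colon\cQ^+\to\cQ^-$, as in \cite{Has,MM}. It twists $L_c$ by $\beta_c$ times the divisor of rational tails of degree $\beta\in\cW$, and then contracts these tails, leaving base points of order $\beta$. Let $\cZ\to\cQ^-$ parametrise a quasimap, an element $\beta\in\cW$, and a point $x$ such that $u_c$ vanishes on $\beta_cx$ for every $c$.

\begin{proposition}\label{prop:wall}
Suppose that $\cQ^-$ is an orbifold. Then $\pi$ is a weighted blow-up along $\cZ$. For $j\geq1$, the stack $\cZ^{(j)}$ is a disjoint union of quasimap stacks of smaller dimension, each with a colour of positive degree for which $\dim V_c=a_c=1$.
\end{proposition}
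\begin{proof}
Let $S$ be the strict henselisation of $\cQ^-$ at a closed point, and let $x_1,\dots,x_k$ be the base points of that quasimap with order in $\cW$. Consider one of them, $x$, of order $\beta$, and choose a relative coordinate $z$ at $x$. Choose a basis of each $V_c$ so that the first component of $u_c$ has order exactly $\beta_c$. By Weierstrass preparation and division, in suitable trivialisations of the $L_c$ we have
\[u_{c,1}=z^{\beta_c}+\sum_{j=1}^{\beta_c}y_{c,1,j}z^{\beta_c-j},\qquad
u_{c,e}=h_{c,e}u_{c,1}+\sum_{j=1}^{\beta_c}y_{c,e,j}z^{\beta_c-j}\quad(e>1),\]
with $y_{c,e,j}\in\OO_S$. Translate $z$ so that $y_{c_0,1,1}=0$ for one colour $c_0$ with $\beta_{c_0}>0$. The remaining functions $y$ cut out the branch of $\cZ_S$ corresponding to $x$. There is at least one of them, because $a_c^+\leq1$ when $\dim V_c=1$.

The bundle $L_c(-\sum_i\ord_{x_i}(u_c)x_i)$ has nonnegative degree on every component, so its $H^1$ vanishes. We can therefore vary the relevant jets of the $u_c$ at all the $x_i$ independently, keeping $C$ fixed. Hence the functions $y$ at all the $x_i$, together with the smoothing parameters of the nodes, have independent differentials.

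Give $y_{c,e,j}$ weight $j$, and let $\widetilde S\to S$ be the fibre product of the $k$ weighted blow-ups. Pull the family back to $\widetilde S$. For each $x_i$, blow up the locus $z=t=0$ in the curve, and twist $L_c$ by $-\beta_c$ times the exceptional divisor. The sections $u_c$ remain regular. On the new tail, in the coordinate $\zeta=z/t$, they are given by the formulae above with $(z,y,h)$ replaced by $(\zeta,\bar y,h(x))$.

Every tail of degree $\beta$ with the required value at its node $\zeta=\infty$ has this form, for a coordinate $\zeta$ that is unique up to scaling. It is stable exactly when it has no base point of order $\beta$, that is, when $\bar y\neq0$. We obtain a proper morphism $\widetilde S\to\cQ^+\times_{\cQ^-}S$, which is bijective on points and stabilisers over the closed point of $S$. It is thus representable and finite. It is also birational with smooth target, hence an isomorphism.

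For the last claim, fix the number of branches with each order $\beta$ and each positive label. Collect the corresponding base points into a divisor, regarded as a new colour of weight one, and remove these base points from the $u_c$. Since $\ba^-\cdot\beta=1$, this does not change the stability conditions, and the operation is reversible in families.
\end{proof}

\subsection{The smallest models}\label{sec:small}
We will treat weights satisfying one of the following conditions:
\begin{itemize}
\item[(P)] some colour has $d_c=\dim V_c=a_c=1$;
\item[(U)] some colour has $a_cd_c\geq2$.
\end{itemize}
The stacks in Theorem \ref{A} satisfy one of them. So do the pieces of $\cZ^{(j)}$, $j\geq1$, in Proposition \ref{prop:wall}. We number the colours so that $c=1$, and define smaller weights $\ba^0\leq\ba$.

In case (P), keep $a_1=1$ and scale the other weights down until $\sum_{c>1}a_c^0d_c$ is slightly larger than one. Then every stable curve is a $\PP^1$, marked at $\infty$. Evaluation at $\infty$ maps $\cQ(\ba^0)$ to $\prod_{c>1}\PP(V_c)$. By the description of tails above, this is a weighted projective fibration, and the cotangent line at $\infty$ is a global $\OO(1)$. So $\cQ(\ba^0)$ has a tilting bundle by Lemma \ref{lem:bundle}.

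In case (U), take $\ba^0$ proportional to $(1,\epsilon,\dots,\epsilon^{s-1})$ with $\ba^0\cdot\bd=2+\delta$, where $0<\delta\ll\epsilon^s\ll1$. Then $\ba^0\cdot\beta\leq1$ if and only if $\beta<\bd/2$ in the lexicographic order. A stable curve is either irreducible, or has two components of degree $\bd/2$. Note that $(d_1,\dim V_1)\neq(1,1)$. The next two sections deal with this model.

\section{Tilting bundles on quotients by $\SL$}\label{sec:git}
We keep the assumptions of case (U), and add one colour at a time.

\subsection{Windows}\label{sec:windows}
Put $\xi=\OO_{\PP^1}(1)$, $\sS^l=H^0(\xi^l)$ and $W_c=\sS^{d_c}\otimes V_c$. We recall that
\begin{equation}\label{eq:bw}
R\Gamma(\PP^1,\xi^n)=\sS^n,\ \ 0,\ \ \sS^{-n-2}[-1]\qquad\text{for }n\geq0,\ \ n=-1,\ \ n\leq-2\text{ respectively}.
\end{equation}
Let $U_i\subset\prod_{c\leq i}\PP(W_c)$ consist of the tuples whose order at every point is lexicographically at most $(d_1,\dots,d_i)/2$. By the Hilbert--Mumford criterion, this is the semistable locus for the polarisation $(1,\epsilon,\dots,\epsilon^{i-1})$. Put $\fX_i=[U_i/\SL]$ and $Y_i=U_i\git\SL$, where $U_0$ is a point. Let $\Lambda_i$ be the group of line bundles $\OO(m_1,\dots,m_i)$. For $\cL\in\Lambda_{i-1}$ we write $\cL(m)$ for $\cL\boxtimes\OO(m)\in\Lambda_i$.

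\begin{definition}
The \emph{window} $\cG_i(w)\subset D(\fX_i)$ is the thick subcategory generated by the bundles $\sS^l\otimes\cL$ with $0\leq l\leq w$ and $\cL\in\Lambda_i$.
\end{definition}

We choose the ample bundle on $Y_i$ in $\Lambda_i$, so that windows are linear. Their union is $D(\fX_i)$.

Until the end of the proof of Theorem \ref{thm:windows}, assume that $d_1,\dots,d_{i-1}$ are even. Taking the jets of order $<d_c/2$ of each $u_c$ defines a regular section of an equivariant bundle $J_i$ on $\PP^1\times U_i$. This bundle is filtered, with graded pieces
\[V_c\otimes\OO_{\PP(W_c)}(1)\otimes\xi^k,\qquad c\leq i,\quad k=d_c,d_c-2,\dots,\quad k>0.\]
Let $\eta_i+2$ be the exponent of $\xi$ in $\det J_i$. Thus $\eta_0=-2$, $\eta_1\geq0$ and $\eta_i>\eta_{i-1}$. Let $N_+$ and $N_0$ be the numbers of positive and zero weights of $W_i$, with multiplicity, and put $N=\dim W_i=2N_++N_0$.

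Let $Z_i\subset\PP^1\times U_i$ be the zero locus of the section, with $Z_0=\PP^1$. It is empty if $d_i$ is odd. Otherwise it consists of the pairs $(x,u)$ with $\ord_xu_c=d_c/2$ for all $c$. The leading coefficients then define a map
\[q\colon[Z_i/\SL]\longrightarrow F_i=\prod_{c\leq i}\PP(V_c),\]
under which $\OO(m_1,\dots,m_i)$ pulls back to the line bundle of the same name.

\begin{lemma}\label{lem:Z}
Suppose that $Z_i\neq\emptyset$, and let $\cL\in\Lambda_i$. Then $R\Gamma([Z_i/\SL],\cL\otimes\xi^k)$ vanishes for $k>0$, and equals $R\Gamma(F_i,\cL)$ for $k=0$.
\end{lemma}
\begin{proof}
Fix $x\in\PP^1$, with stabiliser $\Gm\ltimes\mathbb G_{\mathrm a}$, and normalise weights so that $\xi|_x$ has weight one. The fibre of $Z_i$ over $x$ is a vector bundle over $F_i$. Its linear coordinates are the higher Taylor coefficients, which have positive weights. The cohomology of $\mathbb G_{\mathrm a}$ with values in a module $M$ is computed by $M\to M\otimes\operatorname{Lie}(\mathbb G_{\mathrm a})^\vee$, and the last factor has weight two. Now take the part of weight zero.
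\end{proof}

Let $p\colon[Z_i/\SL]\to\fX_i$ be the projection. For integers $l>\eta_i/2$ put $\Phi_l(-)=Rp_*(q^*(-)\otimes\xi^l)$, with $\Phi_l=0$ when $d_i$ is odd.

\begin{lemma}\label{lem:Phi}
Let $i\geq1$ and $l>\eta_i/2$.
\begin{enumerate}
\item For $\cL\in\Lambda_{i-1}$, the cone of the natural map $\sS^l\otimes\cL(m)\to\Phi_l(\cL(m))$ is generated by bundles $\sS^j\otimes\cL_1(m_1)$ with $j<l$, $\cL_1\in\Lambda_{i-1}$ and $m-N_+\leq m_1\leq m$.
\item There are no morphisms from $\cG_i(l-1)$ to the image of $\Phi_l$.
\item If $d_i$ is even, then $\Ext^*(\Phi_l\cL,\Phi_l\cL_1)=\Ext^*_{F_i}(\cL,\cL_1)$ for all $\cL,\cL_1\in\Lambda_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Twist the Koszul resolution of $\OO_{Z_i}$ by $\cL(m)\otimes\xi^l$. The terms other than the first are filtered by line bundles $\cL_1(m_1)\otimes\xi^{l-k}$, with $0<k\leq\eta_i+2$ and $m_1$ in the stated range. By \eqref{eq:bw} they contribute only $\sS^j$ with $j\leq\max(l-1,\eta_i-l)<l$. This proves (1). The bundle $(\sS^j)^\vee\otimes\xi^l$ is filtered by $\xi^{l-j},\xi^{l-j+2},\dots,\xi^{l+j}$, so Lemma \ref{lem:Z} gives (2). By (1) and (2) we may replace $\Phi_l\cL$ with $\sS^l\otimes\cL$ in (3), and the same lemma applies again.
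\end{proof}

\subsection{Cohomology along the unstable locus}
Let $\Sigma$ be the complement of $U_i$ in $\overline U=U_{i-1}\times\PP(W_i)$. On $\PP^1\times\overline U$, let $J^+$ be the bundle of jets of order $<d_c/2$ for $c<i$, and of order $\leq d_i/2$ for $c=i$. It has the graded pieces of $J_i$, together with $N_0$ copies of $\OO_{\PP(W_i)}(1)$. The zero locus $\widetilde\Sigma$ of its regular section maps bijectively onto $\Sigma$, because $u_i$ has at most one zero of order $>d_i/2$.

\begin{lemma}\label{lem:local}
Let $\cL\in\Lambda_{i-1}$ and $m>-N$. Then $H^*_\Sigma(\overline U,\sS^l\otimes\cL(m))^{\SL}=0$ if either $l<\eta_i$, or $l=\eta_i$ and $m>-N_+-N_0$.
\end{lemma}
\begin{proof}
We follow the method of \cite{VdB}. Let $\operatorname{pr}\colon\PP^1\times\overline U\to\overline U$ be the projection. Integration along its fibres gives an equivariant morphism
\[R\operatorname{pr}_*R\underline\Gamma_{\widetilde\Sigma}(\Omega^\bullet_{\operatorname{pr}})[2]\longrightarrow R\underline\Gamma_\Sigma(\OO_{\overline U}).\]
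This is an isomorphism. Indeed, it is a morphism of complexes of regular holonomic $D$-modules, and under the Riemann--Hilbert correspondence \cite{HTT} the claim holds because $\widetilde\Sigma\to\Sigma$ is a homeomorphism.

The relative de Rham complex has terms $\OO$ and $\xi^{-2}$. The only local cohomology sheaf of $\OO$ along $\widetilde\Sigma$ has an exhaustive filtration with pieces $(\det J^+\otimes\Sym^nJ^+)|_{\widetilde\Sigma}$, $n\geq0$. Filtering $\sS^l$ as well, we are reduced to line bundles $\cL_1(m_1)\otimes\xi^k$ on $[\widetilde\Sigma/\SL]$ with
\[k\geq\eta_i-l\geq0,\qquad m_1\geq m+N_++N_0>-N_+.\]
Our hypothesis ensures that $k>0$ or $m_1>0$.

Now $\widetilde\Sigma=\PP(W^-)$ over $Z_{i-1}$, where $W^-\subset W_i\otimes\OO$ is the bundle of forms vanishing to order $>d_i/2$ at $x$. It has rank $N_+$ and is filtered by negative powers of $\xi$. If $m_1<0$, the derived pushforward to $Z_{i-1}$ vanishes. Otherwise it is $\cL_1\otimes\xi^k\otimes\Sym^{m_1}(W^-)^\vee$, which is filtered by bundles $\cL_1\otimes\xi^{n}$ with $n\geq k+m_1>0$. We conclude by Lemma \ref{lem:Z}.
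\end{proof}

\subsection{Tilting bundles for windows}
\begin{theorem}\label{thm:windows}
Suppose that $d_1,\dots,d_{i-1}$ are even. Then $\cG_i(w)$ has a tilting bundle for every $w\geq\eta_i/2$.
\end{theorem}
\begin{proof}
For $i=0$ take $\bigoplus_{l\leq w}\sS^l$. Let $i\geq1$ and put $h=\eta_i/2$. Since $h-\frac12\geq\eta_{i-1}/2$, induction provides tilting bundles $T^{\leq}$ for $\cG_{i-1}(h)$ and $T^<$ for $\cG_{i-1}(h-\frac12)$. For $A$ ample on $Y_{i-1}$ and $k\gg0$, we claim that
\begin{equation}\label{eq:T}
T=\bigoplus_{0\leq m<N_++N_0}(T^\leq\otimes A^{km})(m)\ \oplus\bigoplus_{N_++N_0\leq m<N}(T^<\otimes A^{km})(m)
\end{equation}
is a tilting bundle for $\cG_i(h)$.

\emph{Step 1: $T$ is presilting.} This holds on the projective bundle $[\overline U/\SL]$ over $\fX_{i-1}$, by the argument of Lemma \ref{lem:bundle}. The Hom bundle between two summands of \eqref{eq:T} has the form $B(m)$, with $m>-N$. By the Clebsch--Gordan rule, either $B\in\cG_{i-1}(\eta_i-1)$, or both summands come from $T^\leq$. In the latter case $B\in\cG_{i-1}(\eta_i)$ and $m>-N_+-N_0$. By Lemma \ref{lem:local}, removing $\Sigma$ does not change the cohomology of $B(m)$.

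\emph{Step 2: $T$ generates $\cG_i(h)$.} Let $\cC(w)$ be generated by the $\sS^l\otimes\cL(m)$ with $l\leq w$, $\cL\in\Lambda_{i-1}$ and $0\leq m<N$. We say that such a bundle has \emph{type} $(l,m)$. The Koszul complex of $J^+$ is exact on $\PP^1\times U_i$. We will twist it, push it forward, and read off the types using \eqref{eq:bw}.

First, $\langle T\rangle=\cC(h)$. The only types in question are $(h,m)$, with $h$ an integer and $N_++N_0\leq m<N$. Twist by $\cL(m)\otimes\xi^h$. The first term gives $\sS^h\otimes\cL(m)$. The others give types $(l,m_1)$ with $l\leq h$ and $0\leq m_1\leq m$. If $l=h$, the corresponding wedge product uses either none or all of the pieces of $J_i$, and in both cases $m_1<m$. Induction on $m$ proves the assertion.

Next let $l>h$. We show that $\cC(l)$ is contained in the category generated by $\cC(l-1)$ and the image of $\Phi_l$. For types $(l,m)$ with $N_+\leq m<N$ this is Lemma \ref{lem:Phi}(1). For $0\leq m<N_+$, twist by $\cL(m+N_++N_0)\otimes\xi^{\eta_i-l}$. As $\cL$ varies, the last term gives every bundle of type $(l,m)$. The other terms give types $(j,m_1)$ with $j\leq l$ and $m\leq m_1<N$, where $m_1>m$ if $j=l$. We conclude by descending induction on $m$.

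By the Koszul complex on the coordinates of $\PP(W_i)$, the union of the $\cC(w)$ is $D(\fX_i)$. So $D(\fX_i)$ is generated by $\langle T\rangle$ and the images of the $\Phi_l$, $l>h$. By Lemma \ref{lem:Phi}(2), every object $M$ then fits in a triangle $M_1\to M\to M_2$, with $M_1\in\langle T\rangle$ and $M_2$ generated by these images. If $M\in\cG_i(h)$, the second arrow vanishes by the same lemma, and $M$ is a summand of $M_1$. This proves the claim.

\emph{Step 3: widening the window.} Let $l>h$. If $d_i$ is odd, then $\cG_i(l)=\cG_i(l-1)$ by Lemma \ref{lem:Phi}(1). Otherwise, let $T_F$ be Beilinson's tilting sum of line bundles on $F_i$. Apply Proposition \ref{prop:glue} over $Y_i$ to a tilting bundle for $\cG_i(l-1)$, with $\Delta=\Phi_l(T_F)$ and $P=\sS^l\otimes T_F$. Here the summands of $T_F$ are regarded as elements of $\Lambda_i$. On a chart all vector bundles are presilting, because $\fX_i'$ is the quotient of an affine scheme by $\SL$. The other hypotheses follow from Lemma \ref{lem:Phi}, which also shows that the category generated is $\cG_i(l)$.
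\end{proof}

\begin{proposition}\label{prop:odd}
If some $d_c$ is odd, then $\fX_s$ and $\cQ(\ba^0)$ are orbifolds with tilting bundles.
\end{proposition}
\begin{proof}
Let $d_i$ be the first odd degree. Then $U_i$ has no strictly semistable points and $\cG_i(\eta_i/2)=D(\fX_i)$. The map $\fX_s\to\fX_i$ is a tower of projective bundles, so Lemma \ref{lem:bundle} applies. The summand on which $-1\in\SL$ acts trivially is a tilting bundle on $\cQ(\ba^0)=[U_s/\PGL]$.
\end{proof}

\section{A tilting bundle on the Kirwan model}\label{sec:kirwan}
Suppose now that all the $d_c$ are even, and drop the subscript $s$ from $U,Y,Z,F,\cG,\eta$. The integer $\eta$ is even. It is positive, because $\eta=0$ would force $s=1$, $d_1=2$ and $\dim V_1=1$, contradicting $\ba\cdot\bd>2$.

For hyperelliptic curves we need a \emph{spin} variant of $\cQ(\ba^0)$. In it, the node (if any) is given a balanced $\mu_2$-orbifold structure, and a square root of $\omega_C^{-1}$ is chosen. We treat the two cases together:
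\[(\cK,G,\kappa)=(\cQ(\ba^0),\PGL,1)\qquad\text{or}\qquad(\cK,G,\kappa)=(\cQ(\ba^0)^{\mathrm{spin}},\SL,2).\]
Put $\fX=[U/G]$ and $\sigma=\kappa\eta/2$. Let $\cD\subset\cK$ be the reduced divisor of reducible curves, and let $\widetilde\cD\to\cD$ be the \'etale double cover that orders their components. The complement of $\cD$ is the stable locus of $\fX$. Evaluation at the node maps $\cD$ to $F$.

\'Etale locally along $\cD$, contracting either component gives two morphisms $\phi_\pm$ to $\fX$ that agree away from $\cD$. In the spin case, a square root $\Theta$ on the contracted curve corresponds to $\Theta(-\frac12\cT)$, where $\cT$ is the contracted divisor in the coarse curve.

\subsection{A local model}
The closed strictly semistable orbits are parametrised by $F$. The point $v=(v_c)$ corresponds to the forms $(x_0x_1)^{d_c/2}v_c$, whose stabiliser $H$ is the normaliser of the torus $\Gm\subset G$. Choose bases such that $v$ lies in the affine space $F^\circ\subset F$ where all first coordinates equal one. Let $S$ be the affine space of tuples of Laurent polynomials
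\[u_c=v_c+\sum_{j=1}^{d_c/2}(y^+_{c,j}z^j+y^-_{c,j}z^{-j}),\qquad(v_c)\in F^\circ,\quad y^\pm_{c,j}\in V_c,\]
in which the first coordinates of $y^\pm_{1,1}$ vanish. It is $H$-invariant and transverse to the orbit at $v$. Grade the ring $R=\CC[F^\circ][y^+,y^-,t]$ by
\[\deg y^+_{c,j}=(\kappa j,0),\qquad\deg y^-_{c,j}=(0,\kappa j),\qquad\deg t=(-1,-1).\]
The weights of the $y^+$ sum to $\sigma$, as do those of the $y^-$. The stack
\[\cK_S=[\{y^+\neq0,\ y^-\neq0\}/\Gm^2]\subset[\Spec R/\Gm^2]\]
is proper over $\Spec R_{(0,0)}=S\git\Gm$. Let $\chi$ be the generating character of $\Gm$ for which $y^+_{c,j}$ is a section of $\chi^{\kappa j}$ on $[S/\Gm]$. Below we shrink $S$ to saturated affine neighbourhoods of $v$, and localise $R$ accordingly.

\begin{lemma}\label{lem:model}
The quotient map on the stable locus extends to a morphism $\rho\colon\cK\to Y$, and $\cK$ is an orbifold. After shrinking, $Y'=S\git H$ is a chart, $\fX'=[S/H]$, and there is an \'etale double cover $\mu\colon\cK_S\to\cK'$. It agrees with $[S/\Gm]\to[S/H]$ where $t\neq0$, and with $\widetilde\cD\to\cD$ where $t=0$. Moreover
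\[\phi_+^*\chi=\OO(1,0),\qquad\phi_-^*\chi=\OO(0,-1),\]
and these bundles are identified away from $\cD$ by multiplication by $t$.
\end{lemma}
\begin{proof}
The claims about $Y'$ and $\fX'$ are Luna's slice theorem \cite{Luna}. Suppose first that $\kappa=1$. Over $\cK_S$, consider the curve $\{z_+z_-=t\}\subset\PP^1\times\PP^1$ with the sections
\[v_c+\sum_j(y^+_{c,j}z_+^j+y^-_{c,j}z_-^j)\quad\text{of}\quad\OO(d_c/2,d_c/2)\otimes V_c.\]
By the description of tails in Proposition \ref{prop:wall}, this family identifies $\{t=0\}$ with $\widetilde\cD|_{F^\circ}$. Since $t$ smooths the node, after shrinking it defines an \'etale map $\cK_S\to\cK$. The map is invariant under the involution that exchanges the two signs. The contractions are
\begin{equation}\label{eq:phi}
\phi_+=(v,\ y^+_{c,j},\ t^{\kappa j}y^-_{c,j}),\qquad\phi_-=(v,\ t^{\kappa j}y^+_{c,j},\ y^-_{c,j}).
\end{equation}
In particular $\rho$ is regular. The morphism $[\cK_S/(\mathbb Z/2)]\to\cK'$ is proper and \'etale, and is bijective on points and stabilisers over $v$. It is therefore an isomorphism after shrinking.

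For $\kappa=2$, the contraction $\phi_+$ identifies the spin stack locally with the square root along $\cD$ of the pullback of the gerbe $[U/\SL]\to[U/\PGL]$. On the model just constructed, this amounts to extracting square roots of the divisor $\{t=0\}$ and of the line bundle $\OO(1,0)$. The result is the same model with the weights of the $y^\pm$ doubled. The formulae \eqref{eq:phi} still hold, since two lifts to a $\mu_2$-gerbe that agree on a dense open subset of a smooth stack agree everywhere.

In both cases the last assertion follows from \eqref{eq:phi}. The bundle $\OO(-\cD)$, locally $\OO(1,1)$, is $\rho$-ample, so the coarse space of $\cK$ is projective.
\end{proof}

The covering involution of $\mu$ exchanges $\OO(m,n)$ and $\OO(n,m)$. Decomposing by powers of $t$ and using the cohomology of weighted projective stacks, we find
\begin{equation}\label{eq:R}
R\Gamma(\cK_S,\OO(m,n))=R_{(m,n)}\qquad\text{for }m,n>-\sigma.
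\end{equation}
Put $P_{a,b}=\mu_*\OO(-a,-b)$ for $0\leq a,b<\sigma$. By \eqref{eq:R}, the sum of these bundles is presilting. By the Koszul complexes on $y^+$ and $y^-$, it generates $D(\cK')$.

\subsection{Extending bundles across the boundary}
For a vector bundle $B$ on $\fX$, regard $\phi_+^*B$ and $\phi_-^*B$ as subsheaves of the pushforward of $B|_{\cK\smallsetminus\cD}$. Their sum does not depend on the order of the components, so it defines a sheaf $B^\sharp$ on $\cK$. The functor $\sharp$ is additive and commutes with twisting by $A$. By Lemma \ref{lem:model}, on $\cK_S$ we have
\begin{equation}\label{eq:sharp}
(\chi^w)^\sharp=\OO(0,-w)\ \text{ for }w\geq0,\qquad(\chi^w)^\sharp=\OO(w,0)\ \text{ for }w\leq0.
\end{equation}

Since $\eta-1\geq\eta/2$, Theorem \ref{thm:windows} gives a tilting bundle $T$ for $\cG(\eta-1)$. If $G=\PGL$, replace $T$ by the summand on which the centre of $\SL$ acts trivially.

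\begin{lemma}\label{lem:sharp}
The sheaf $T^\sharp$ is a presilting vector bundle, and $\langle T^\sharp\rangle$ is linear. It generates the derived category over every chart of $Y\smallsetminus F$. On a small chart at $v\in F$,
\[\add(T^\sharp)'=\add\bigoplus_{ab=0}P_{a,b}.\]
\end{lemma}
\begin{proof}
After shrinking, $T'$ is the constant bundle on $[S/H]$ given by its fibre at $v$. This fibre contains the same irreducible representations of $H$ as the fibres of the generators $\sS^l\otimes\cL$ of $\langle T\rangle$. These are all the irreducible representations whose weights $\chi^w$ satisfy $|w|<\sigma$. Only the sign character of $H/\Gm$ needs comment: it occurs in $\sS^2$ if $\eta>2$, while if $\eta=2$ then $d_1=2$ and it is the fibre of $\OO(1,0,\dots,0)$. The last assertion now follows from \eqref{eq:sharp}. In particular $T^\sharp$ is a vector bundle.

By \eqref{eq:R}, the higher direct images of $\mathcal End(T^\sharp)$ on $Y$ vanish. The Hom bundle from $(\chi^{w_1})^\sharp$ to $(\chi^{w})^\sharp$ is $\OO(m,n)$, with $m-n=w-w_1$ and $\min(m,n)\leq0$. Every monomial in the $y^\pm$ of weight $w-w_1$ therefore acquires bidegree $(m,n)$ on multiplication by a unique nonnegative power of $t$. Hence $\sharp$ identifies the direct images on $Y$ of $\mathcal End(T)$ and $\mathcal End(T^\sharp)$, and $T^\sharp$ is presilting.

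For $k\gg0$, the bundle $T\otimes A^k$ has a finite resolution by objects of $\add T$, by (c). The resolution splits on charts, so it stays exact after applying $\sharp$. Thus $T^\sharp\otimes A^k\in\langle T^\sharp\rangle$ for all $k\gg0$. The Koszul complex on the sections of a high power of $A$ extends this to all $k$.

Finally, $\cG(\eta-1)$ and the images of the $\Phi_l$ generate $D(\fX_s)$, and these images are supported over $F$. This proves generation away from $F$.
\end{proof}

\subsection{End of the construction}
\begin{theorem}\label{thm:kirwan}
In both cases, $\cK$ has a tilting bundle.
\end{theorem}
\begin{proof}
On $\widetilde\cD$ the two contractions are globally defined, and the image of the contracted component lifts them to $[Z/G]$. Pulling back $\xi^{-2/\kappa}$ gives global line bundles $\OO(1,0)$ and $\OO(0,1)$. They agree with the local ones and are exchanged by the involution. Let $\nu\colon\widetilde\cD\to\cK$ be the natural map, and let $T_F$ be a tilting bundle on $F$. For $2\leq j\leq2\sigma-2$ put
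\[B_j=\bigoplus_{\substack{a+b=j\\0<a,b<\sigma}}\OO(-a,-b)\otimes T_F,\qquad\Delta_j=\nu_*B_j.\]

A line bundle $\OO(m,n)$ on $\widetilde\cD$ has zero derived pushforward to $F$ if $m$ or $n$ lies strictly between $-\sigma$ and $0$. The cohomology sheaves of $L\nu^*\Delta_j$ are $B_j^{\oplus2}$ and its twist by the conormal bundle of $\cD$, which is $\OO(1,1)$ locally over $F$. Let $(a,b)$ and $(a_1,b_1)$ index summands of $B_j$. Then $\OO(a_1-a-1,b_1-b-1)$ has zero pushforward, and so does $\OO(a_1-a,b_1-b)$ unless the indices agree. Hence $\Ext^*(\Delta_j,\Delta_j)$ is a sum of copies of $\Ext^*(T_F,T_F)$, and $\Delta_j$ is presilting. The category $\langle\Delta_j\rangle$ is linear, because $T_F$ generates $D(F)$.

Starting from $T_1=T^\sharp$, we construct a tilting bundle $T_j$ for $\langle T^\sharp,\Delta_2,\dots,\Delta_j\rangle$ with the following property. On small charts at points of $F$, the bundle $T_j'$ lies in
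\[\add\bigoplus_{ab=0\text{ or }a+b\leq j}P_{a,b},\]
and generates all of these $P_{a,b}$. For $j=1$ this is Lemma \ref{lem:sharp}.

For the inductive step, apply Proposition \ref{prop:glue} to $T_{j-1}$ and $\Delta_j$. If $P_{a_1,b_1}$ is allowed in $T_{j-1}'$ and $(a,b)$ indexes a summand of $B_j$, then $a_1<a$ or $b_1<b$. This gives hypothesis (2). For (3), take $P=0$ away from $F$. Near $v\in F$, trivialise $T_F$ and use the sequences
\[0\to P_{a-1,b-1}\xrightarrow{\ t\ }P_{a,b}\to\mu_*\OO_{\{t=0\}}(-a,-b)\to0.\]
The stated property of $T_j$ follows from the proposition and these sequences.

The last bundle constructed generates every $P_{a,b}$ near $F$, and generates away from $F$ by Lemma \ref{lem:sharp}. By (b), it generates $D(\cK)$.
\end{proof}

\section{Tilting bundles on $\oM_{0,n}(\PP^r,d)$ and $\oH_g$}
We can now go from the smallest models back to the original stacks.

\subsection{Stable maps}
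\begin{theorem}\label{thm:maps}
If {\rm(P)} or {\rm(U)} holds, then $\cQ(\ba)$ is an orbifold with a tilting bundle. In particular, Theorem \ref{A} holds.
\end{theorem}
\begin{proof}
We use induction on the dimension. The conclusion holds for $\cQ(\ba^0)$, by \S\ref{sec:small} in case (P), and by Proposition \ref{prop:odd} and Theorem \ref{thm:kirwan} in case (U). Along the segment from $\ba^0$ to $\ba$ the stack changes finitely many times, each time as in Proposition \ref{prop:wall}. At each wall the stacks $\cZ^{(j)}$, $j\geq1$, have tilting bundles by induction. We conclude by repeated use of Theorem \ref{thm:blowup}.
\end{proof}

\begin{example}
The stack $\oM_{0,0}(\PP^2,2)$ is its own Kirwan model, with $\eta=4$, $N=9$ and $N_++N_0=6$. The even part of \eqref{eq:T} has $9+6$ summands, and $\Delta_2$ has $2\cdot3$. So $K_0$ has rank $21$. This agrees with the description of the stack as the square root of the space of complete conics, of Euler characteristic $12$, along the divisor of double lines, of Euler characteristic $9$.
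\end{example}

\subsection{Hyperelliptic curves}\label{sec:hyp}
Suppose that $\dim V_c=1$ for all $c$, so that the colours are divisors. Fix a subset of the colours whose sum $\mathbf B$ has even degree $2e$. A node is \emph{odd} if it separates $\mathbf B$ into two parts of odd degree. Let $\cH(\ba)$ parametrise a point of $\cQ(\ba)$, a balanced $\mu_2$-orbifold structure at each odd node, and a square root $\Theta$ of $\OO(\mathbf B)$. As in \cite{ACV,Fed}, there are maps
\[\cH(\ba)\longrightarrow\cR(\ba)\longrightarrow\cQ(\ba),\]
where the first is a $\mu_2$-gerbe, and the second locally extracts a square root of the smoothing parameter of each odd node.

For a single colour of degree $2g+2$ and weight $\frac12$, stability says that the double cover $\Spec(\OO\oplus\Theta^{-1})$ is nodal with ample dualising sheaf. This is the standard identification of $\cH(\frac12)$ with $\oH_g$.

\begin{theorem}\label{thm:hyp}
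If {\rm(P)} or {\rm(U)} holds, then $\cH(\ba)$ has a tilting bundle. In particular, Theorem \ref{B} holds.
\end{theorem}
\begin{proof}
We use the same induction, and first check the walls. The stack $\cR^+$ is obtained from $\cQ^+\times_{\cQ^-}\cR^-$ by extracting a square root of $E_i$ whenever the new tail is attached at an odd node. This doubles the weights at that branch. We saw in Proposition \ref{prop:wall} that the functions $y$ are independent of the smoothing parameters of the old nodes. Hence $\cR^+\to\cR^-$ is a weighted blow-up along the pullback of $\cZ$. If $\mathbf B$ has degree $b_i$ on the new tail $\cT_i$, the rule $\Theta\mapsto\Theta(-\frac12\sum b_i\cT_i)$ identifies the pullback of the gerbe $\cH^-$ with $\cH^+$. So $\cH^+\to\cH^-$ is a weighted blow-up too.

Its labelled self-intersections are again stacks of type $\cH$. We introduce new colours as in Proposition \ref{prop:wall}, and include a new colour in the branch divisor exactly when $\mathbf B$ has odd multiplicity $b$ at its points. The square roots correspond by twisting by $\lfloor b/2\rfloor$ times those points.

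It remains to treat $\cH(\ba^0)$. If a $\mu_2$-gerbe carries a line bundle of odd weight, its category of coherent sheaves is the sum of two copies of that of the base. In case (P) there are no nodes, and the fibre of $\Theta$ at the marking is such a line bundle. In case (U) with $e$ even there are no odd nodes, and $\det R\Gamma(\Theta)$ has weight $e+1$. In both cases the tilting bundle on $\cQ(\ba^0)$ suffices.

In case (U) with $e$ odd, every node is odd. The bundle $\OO(\mathbf B)\otimes\omega_C^e$ has degree zero on every component, so it is pulled back from a line bundle $M$ on the base. Then $\Theta\otimes\omega_C^{(e-1)/2}$ is a square root of $\omega_C^{-1}\otimes M$. Thus $\cH(\ba^0)$ and the gerbe of square roots of $\omega_C^{-1}$ induce the same $\Gm$-gerbe over $\cR(\ba^0)$. Their categories of coherent sheaves are therefore equivalent, by an equivalence preserving vector bundles. The second gerbe is $\fX_s$ if some $d_c$ is odd, and the spin Kirwan model otherwise. Proposition \ref{prop:odd} and Theorem \ref{thm:kirwan} complete the proof.
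\end{proof}

\end{document}
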